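\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{exam}[tw]{Example}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\be}{\mathbb E}
\newcommand{\Nk}{\bn_0^k}
\newcommand{\alg}{\mathsf A}
\newcommand{\Hil}{\mathsf H}
\newcommand{\Kil}{\mathsf K}
\newcommand{\Lil}{\mathsf L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Mm}{\mathcal M}
\newcommand{\bp}{\mathbf p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\smallskip}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

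\begin{document}

\title{Wold decomposition for product systems over left cancellative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wold decomposition of A.\,Skalski and J.\,Zacharias is extended from $\Nk$ to all finitely generated left cancellative monoids. Every Nica-covariant representation of a product system splits uniquely into summands induced from cuspidal representations of the faces of the monoid. Without finite generation this holds precisely when the faces satisfy the descending chain condition. We also characterise the finitely generated monoids for which the inducing representations are always fully coisometric. Applications to unitary extensions are given.
\end{abstract}

\maketitle

An isometry is the direct sum of a unitary and a shift. M.\,S\l oci\'nski found the corresponding statement for two doubly commuting isometries (\cite{Slo}), G.\,Popescu for row isometries (\cite{Pop}), and P.\,Muhly and B.\,Solel for isometric representations of a $C^*$-correspondence (\cite{MuS}). These results were brought together by A.\,Skalski and J.\,Zacharias. By Theorem 2.4 of \cite{SkZ}, a doubly commuting isometric representation of a product system over $\Nk$ has $2^k$ canonical summands, each induced in some directions and fully coisometric in the others.

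Much of the later work keeps the semigroup $\Nk$ (see for example \cite{Sar}, \cite{JeP}). Most recently B.\,Solel and M.\,Suryawanshi (\cite{SoS}) treated doubly twisted representations, gave Fock models for the summands, and characterised when the Wold decompositions of the individual coordinates are compatible. Less is known for other semigroups, where double commutativity is replaced by Nica covariance. I.\,Suciu's decomposition of a semigroup of isometries (\cite{Suc}) contains a part with no model. Z.\,Afsar, N.\,Larsen and S.\,Neshveyev split off the Fock summand for compactly aligned product systems over quasi-lattice ordered groups (\cite{ALN}, Section 6). Four-part decompositions were obtained by B.\,Li for the odometer semigroups (\cite{Li}) and by Li and D.\,Yang for self-similar actions of $\bn_0$ on graphs (\cite{LiY}). Li points out in \cite{Li} that the general Nica-covariant case is poorly understood.

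Here we prove a Wold decomposition for Nica-covariant representations of arbitrary product systems over any finitely generated left cancellative monoid $P$. We do not assume commutativity, existence of least common multiples, embeddability in a group or compact alignment. The summands are indexed by the \emph{faces} of $P$. Each is induced from a representation of its face which is \emph{cuspidal}, a range condition that over $\Nk$ means `fully coisometric'. The inducing representations can be prescribed freely and form a complete invariant. Finite generation can be weakened to the descending chain condition on faces, and no further. We then characterise the monoids with finitely many faces for which all inducing representations are fully coisometric, as they are in \cite{SkZ}. This class contains all finitely generated submonoids of abelian groups and of Heisenberg groups, but not those of all two-step nilpotent groups. The inducing representations themselves are not classified, here or in \cite{SkZ}; they include the representations of the Cuntz algebras.

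Section 1 attaches a central projection to each face. Section 2 constructs the induced representations and proves the main result, Theorem \ref{main}, together with its optimality. Section 3 deals with full coisometry of the inducing representations, and Section 4 with examples. In Section 5 the decomposition is applied to unitary extensions.

\section{Basic notation and the projections attached to faces}

Throughout, $P$ is a left cancellative monoid with unit $e$. We write $p\le q$ if $q\in pP$, and $p^{-1}X=\{x\in P: px\in X\}$ for $X\subset P$. A \emph{right ideal} is a possibly empty set $X$ with $XP\subset X$.

A \emph{product system} $\be=(E_p)_{p\in P}$ (\cite{Fow}) consists of essential $C^*$-correspondences over a $C^*$-algebra $\alg=E_e$ with an associative multiplication, which extends the module actions and induces isomorphisms $E_p\ot E_q\cong E_{pq}$. The \emph{trivial} product system has all $E_p=\bc$. The restriction of $\be$ to a submonoid $F$ is denoted by $\be_F$.

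All representations of product systems in this paper are isometric. Thus a \emph{representation} $T$ of $\be$ on $\Hil$ consists of linear maps $T:E_p\to B(\Hil)$ such that $\sigma=T|_{\alg}$ is a nondegenerate $*$-representation, $T(\xi)T(\eta)=T(\xi\eta)$ for all $\xi,\eta$, and $T(\xi)^*T(\eta)=\sigma(\la\xi,\eta\ra)$ for $\xi,\eta$ in the same fibre. Let $\Mm$ be the von Neumann algebra generated by $T$. A \emph{summand} of $T$ is its restriction to a reducing subspace.

The isometries $\wt T_p:E_p\ot_\sigma\Hil\to\Hil$, $\xi\ot h\mapsto T(\xi)h$, define normal endomorphisms
\[L_p(x)=\wt T_p(I\ot x)\wt T_p^*,\qquad x\in\sigma(\alg)',\]
with $L_pL_q=L_{pq}$ and $L_p(x)T(\xi)=T(\xi)x$ for $\xi\in E_p$ (compare \cite{MuS}). Put
\[R_p=L_p(I),\qquad R(X)=\bigvee_{p\in X}R_p\quad(X\subset P).\]
We write $R^T$ when the representation needs to be specified. The representation is \emph{fully coisometric} if all $R_p=I$. If $D\in\sigma(\alg)'$ is a projection, then $L_p(D)$ projects onto the closed span of $T(E_p)D\Hil$. In particular $R_p\in\Mm$. It is immediate from the formulas above that
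\begin{equation}\label{reduce}
D\text{ commutes with }T(E_p)\iff DR_p=L_p(D).
\end{equation}

\begin{deft}
A representation is \emph{Nica-covariant} if $R_pR_q=R(pP\cap qP)$ for all $p,q\in P$.
\end{deft}

For quasi-lattice orders this is the condition of \cite{Nic} and \cite{Fow}, and for $\Nk$ it is equivalent to double commutativity (\cite{Sol}). The formulation with a supremum follows J.\,Spielberg's relation for finitely aligned categories (\cite{Spi}). The condition passes to summands and to direct sums.

If $T$ is Nica-covariant, the $R_p$ generate an abelian von Neumann algebra, invariant under every $L_p$. Products of its projections distribute over arbitrary suprema. Hence for right ideals $X,Y$
\begin{equation}\label{ideals}
R(X)R(Y)=R(X\cap Y),\qquad L_p(R(X))=R(pX).
\end{equation}

\begin{deft}
A \emph{face} of $P$ is a submonoid $F$ such that $pq\in F$ implies $p,q\in F$.
\end{deft}

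Intersections of faces are faces, and the faces of a face $F$ are the faces of $P$ contained in $F$. If $P$ has $k$ generators, each face is generated by those it contains, so there are at most $2^k$ faces. Faces of cones play a related role in the ideal theory of Wiener--Hopf algebras (\cite{MuR}). For a face $F$ put
\[Q_F=I-R(P\setminus F),\qquad Z_F=\bigvee_{p\in P}L_p(Q_F).\]
One should think of $Q_F\Hil$ as the wandering subspace relative to $F$.

\begin{lem}\label{faces}
Let $T$ be Nica-covariant and let $F,G$ be faces.
\begin{enumerate}
\item The space $Q_F\Hil$ reduces $T|_{\be_F}$, and the resulting representation of $\be_F$ is Nica-covariant.
\item $L_p(Q_F)L_q(Q_G)=\bigvee_{r\in pF\cap qG}L_r(Q_{F\cap G})$ for all $p,q\in P$.
\item $Z_F$ is central in $\Mm$, $Z_FZ_G=Z_{F\cap G}$ and $Z_P=I$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $J=P\setminus F$ is a right ideal. If $x\notin F$, then $Q_FR_x=0$. If $x\in F$, then $J\cap xP=xJ$, so by \eqref{ideals}
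\[Q_FR_x=R_x-R(xJ)=L_x(Q_F).\]
By \eqref{reduce} this gives the first part of (i). The second follows since $F\cap fP\cap gP=fF\cap gF$ for $f,g\in F$.

Applying $L_p$ to these two formulas, we see that $L_p(Q_F)R_r$ equals $L_r(Q_F)$ for $r\in pF$ and vanishes for $r\in pP\setminus pF$. The left side of (ii) is unchanged when multiplied by $R_pR_q=\bigvee_{r\in pP\cap qP}R_r$. As $Q_FQ_G=Q_{F\cap G}$, we obtain (ii).

Taking the supremum over $p$ and $q$ in (ii) gives $Z_FZ_G=Z_{F\cap G}$. Clearly $Z_P=Q_P=I$. Putting $G=P$ in (ii) and taking the supremum over $p$ gives
\[Z_FR_q=\bigvee_{r\in qP}L_r(Q_F)=L_q(Z_F).\]
So $Z_F\in\Mm'$ by \eqref{reduce}. It also belongs to the von Neumann algebra generated by the $R_p$, hence to $\Mm$.
\end{proof}

\section{Nica-covariant case}

\head{Representations induced from a face.}

\begin{deft}
Let $F$ be a face and $S$ a representation of $\be_F$. A representation $T$ of $\be$ is \emph{induced from $S$} if it is Nica-covariant, $Z_F=I$, and the representation of $\be_F$ on $Q_F\Hil$ is isomorphic to $S$.
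\end{deft}

In general the sets $pF$ overlap, and $T$ has to be assembled by gluing the corresponding Hilbert spaces.

\begin{prop}\label{induction}
For every Nica-covariant representation $S$ of $\be_F$ there is a representation of $\be$ induced from $S$. Every isomorphism between two inducing representations of $\be_F$ extends uniquely to an isomorphism between the induced representations.
\end{prop}

\begin{proof}
Let $S$ act on $\Kil$ and put $\Kil_p=E_p\ot\Kil$ for $p\in P$, so that $\Kil_e=\Kil$. If $r\in pF$, then $r=pf$ for a unique $f\in F$, and we have the isometry
\[j_{p,r}=I_{E_p}\ot\wt S_f:\Kil_r\to\Kil_p.\]
Clearly $j_{p,p}=I$ and $j_{p,r}j_{r,t}=j_{p,t}$. Call $X\subset P$ \emph{stable} if $XF\subset X$, and for such $X$ put
\[D_p(X)=I_{E_p}\ot R^S(F\cap p^{-1}X).\]
This projects onto the closed span of the ranges of the $j_{p,r}$ with $r\in X\cap pF$. Formula \eqref{ideals}, applied to $S$, gives
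\begin{equation}\label{Dp}
D_p(X)D_p(Y)=D_p(X\cap Y),\qquad D_p(X)j_{p,r}=j_{p,r}D_r(X).
\end{equation}

\emph{Step 1: the overlaps.} We claim that for $p,q\in P$ there is exactly one bounded operator $u_{p,q}:\Kil_q\to\Kil_p$ such that
\begin{equation}\label{upq}
u_{p,q}=u_{p,q}D_q(pF),\qquad u_{p,q}j_{q,t}=j_{p,t}\quad(t\in pF\cap qF).
\end{equation}
Uniqueness is clear. For existence, let $r,r'\in pF$ and $v=j_{p,r}^*j_{p,r'}$. Then
\[v=j_{p,r}^*D_p(rF)j_{p,r'}=vD_{r'}(rF),\qquad vj_{r',t}=j_{r,t}\quad(t\in rF\cap r'F).\]
These conditions determine $v$ and do not involve $p$. Therefore $j_{p,r}^*j_{p,r'}=j_{q,r}^*j_{q,r'}$ whenever $r,r'\in pF\cap qF$. So $j_{q,r}h\mapsto j_{p,r}h$ extends to a partial isometry with initial projection $D_q(pF)$ and final projection $D_p(qF)$, which proves the claim.

We have $u_{p,q}^*=u_{q,p}$, and $u_{p,r}=j_{p,r}$ for $r\in pF$. Moreover
\begin{equation}\label{cocycle}
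u_{p,q}D_q(X)=D_p(X)u_{p,q},\qquad u_{p,s}u_{s,q}=u_{p,q}D_q(sF).
\end{equation}
The first identity holds because $u_{p,q}$ maps the range of $D_q(X\cap pF)$ onto that of $D_p(X\cap qF)$. It implies that both sides of the second vanish on the kernel of $D_q(pF\cap sF)$. Both sides also send $j_{q,t}h$ to $j_{p,t}h$ for $t\in pF\cap qF\cap sF$, so they are equal.

\emph{Step 2: gluing.} Choose a well-ordering $\prec$ of $P$ and put $X_s=\bigcup_{s'\prec s}s'F$. For fixed $q$ the projections $D_q(sF)(I-D_q(X_s))$, $s\in P$, are mutually orthogonal with sum $D_q(P)=I$. Define
\[i_q:\Kil_q\to\bigoplus_{s\in P}\Kil_s,\qquad i_qh=\big((I-D_s(X_s))u_{s,q}h\big)_{s\in P}.\]
By \eqref{cocycle} these are isometries, and
\[i_p^*i_q=u_{p,q}\sum_sD_q(sF)(I-D_q(X_s))=u_{p,q}.\]
In particular $i_r=i_pj_{p,r}$ for $r\in pF$. Let $\Hil$ be the closed span of the ranges of the $i_q$. All the maps above intertwine the left actions of $\alg$, so $\Hil$ carries a nondegenerate representation $\sigma$ of $\alg$.

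For stable $X$ put $D(X)=\bigvee_{r\in X}i_ri_r^*$. The range of $i_qD_q(X)$ lies in $D(X)\Hil$, and $i_r^*i_q(I-D_q(X))=0$ for $r\in X$ by \eqref{upq}. Hence $D(X)i_q=i_qD_q(X)$, and \eqref{Dp} gives $D(X)D(Y)=D(X\cap Y)$.

\emph{Step 3: the representation.} Let $a\in P$. Left cancellation gives $apF\cap aqF=a(pF\cap qF)$. Under the identifications $\Kil_{ap}=E_a\ot\Kil_p$ we therefore have $u_{ap,aq}=I_{E_a}\ot u_{p,q}$, by uniqueness in \eqref{upq}. So for $\xi,\eta\in E_a$
\[\la i_{ap}(\xi\ot h),i_{aq}(\eta\ot h')\ra=\la i_ph,\sigma(\la\xi,\eta\ra)i_qh'\ra,\]
and $T(\xi)i_ph=i_{ap}(\xi\ot h)$ defines a representation of $\be$. It has $R_a=D(aP)$. Thus $R(X)=D(X)$ for right ideals $X$, and $T$ is Nica-covariant. The sets $F$ and $P\setminus F$ are both stable, so $Q_F=D(F)=i_ei_e^*$. Further $T(\xi)i_e=i_eS(\xi)$ for $\xi$ in $\be_F$, and $L_p(Q_F)=i_pi_p^*$, whence $Z_F=I$. So $T$ is induced from $S$.

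\emph{Step 4: uniqueness.} Let $T'$ on $\Hil'$ be induced from $S$, and identify $\Kil$ with $Q_F\Hil'$ by a given isomorphism. The isometries $i'_p=\wt T'_p|_{\Kil_p}$ have range projections $L_p(Q_F)$ and satisfy $i'_pj_{p,r}=i'_r$. By Lemma \ref{faces}(ii),
\[L_p(Q_F)L_q(Q_F)=i'_qD_q(pF)(i'_q)^*.\]
So $(i'_p)^*i'_q$ satisfies \eqref{upq} and equals $u_{p,q}$. Consequently $i_ph\mapsto i'_ph$ extends to a unitary intertwining $T$ and $T'$. It is the only intertwining unitary extending the given isomorphism, since $\Kil$ is cyclic.
\end{proof}

If $P$ is a disjoint union of sets $rF$, $r\in\Lambda$, the model takes the familiar form
\begin{equation}\label{fock}
\Hil=\bigoplus_{r\in\Lambda}E_r\ot\Kil.
\end{equation}

\head{Decomposition for Nica-covariant representations.}

The following term is borrowed from Harish-Chandra theory, with faces in place of parabolic subgroups.

\begin{deft}
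A Nica-covariant representation $S$ of $\be_F$ is \emph{cuspidal} if $R^S(F\setminus G)=I$ for every face $G\subsetneq F$.
\end{deft}

For $F=\Nk$ the complements of the maximal proper faces are the sets $e_i+\Nk$. So in that case cuspidal means fully coisometric.

\begin{tw}\label{main}
Let $P$ be a left cancellative monoid with no infinite strictly decreasing sequence of faces, for instance a finitely generated one. Let $T$ be a Nica-covariant representation on $\Hil$ of a product system $\be$ over $P$. There is exactly one decomposition $\Hil=\bigoplus_F\Hil_F$, indexed by the faces of $P$, such that for each $F$
\begin{enumerate}
\item $\Hil_F$ reduces $T$;
\item $T|_{\Hil_F}$ is induced from a cuspidal representation $S_F$ of $\be_F$.
\end{enumerate}
The projection onto $\Hil_F$ is the central projection
\[C_F=Z_F-\bigvee_{G\subsetneq F}Z_G,\]
and $S_F$ acts on $C_FQ_F\Hil$. The map $T\mapsto(S_F)_F$ is a bijection from isomorphism classes of Nica-covariant representations onto families of isomorphism classes of (possibly zero) cuspidal representations. The commutant of $T$ is isomorphic to the product of the commutants of the $S_F$.
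\end{tw}

\begin{proof}
By Lemma \ref{faces}(iii) the $C_F$ are central projections. If $F\ne G$, then $F\cap G$ is properly contained in one of them, say in $F$, and
\[C_FC_G\le C_FZ_FZ_G=C_FZ_{F\cap G}=0.\]
Suppose that $C=I-\sum_FC_F$ is nonzero. As $Z_P=I$, the chain condition provides a minimal face $F$ with $CZ_F\neq0$. Then $CC_F=CZ_F\neq0$, which is absurd. Hence $\sum_FC_F=I$.

Next we show, without using the chain condition, that for a projection $D\in\Mm'$
\begin{equation}\label{char}
T|_{D\Hil}\text{ is induced from a cuspidal representation of }\be_F\iff D\le C_F.
\end{equation}
The projections attached to this summand are $DQ_G$ and $DZ_G$. So the summand is induced from some representation $S$ of $\be_F$ if and only if $D\le Z_F$. In that case $S$ acts on $DQ_F\Hil$, and for a face $G\subset F$ the complement of $R^S(F\setminus G)$ is
\[DQ_F(I-R(F\setminus G))=DQ_G.\]
Since $DZ_G=\bigvee_pL_p(DQ_G)$, this vanishes if and only if $DZ_G=0$. This proves \eqref{char}.

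Existence follows by taking $D=C_F$. In any other decomposition with properties (i) and (ii), the summand indexed by $F$ lies in $C_F\Hil$. As these summands fill $\Hil$, they equal the spaces $C_F\Hil$.

The $S_F$ are defined canonically, so they are invariants of $T$, and they determine $T$ by Proposition \ref{induction}. Given any family of cuspidal representations, the direct sum of the representations induced from them has this family as its invariant, by uniqueness. Finally, $C_FQ_F\in\Mm$, so restriction is a $*$-homomorphism from $\Mm'$ to the product of the commutants of the $S_F$. It is injective because the spaces $C_FQ_F\Hil$ together are cyclic. It is surjective because by Proposition \ref{induction} its range contains all unitaries.
\end{proof}

\head{Optimality of the assumptions.}

A representation with such a decomposition is necessarily Nica-covariant. For general representations one still has maximal summands, as in Theorem 3.1 and Corollary 3.2 of \cite{SkZ}.

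\begin{cor}
Any representation of a product system over a left cancellative monoid has a largest Nica-covariant summand. For each face $F$ it has a largest summand induced from a cuspidal representation of $\be_F$.
\end{cor}

\begin{proof}
The operators $R_pR_q-R(pP\cap qP)$ lie in $\Mm$. A projection in $\Mm'$ annihilates all of them if and only if it is orthogonal to the supremum of their central supports. This gives the first statement, and the second follows from \eqref{char}.
\end{proof}

To test the assumption on $P$ we use a version of Nica's spectrum (\cite{Nic}). For a sequence $\bp=(p_1,p_2,\ldots)$ in $P$ let
\[\omega(\bp)=\{x\in P:x\le p_1\cdots p_n\text{ for some }n\},\]
and let $\Omega$ be the collection of all these sets. The monoid acts on $\Omega$ by
\[q\cdot\omega=\{x:x\le qy\text{ for some }y\in\omega\},\]
that is, $q\cdot\omega(\bp)=\omega(q,p_1,p_2,\ldots)$. Left cancellation gives $q^{-1}(q\cdot\omega)=\omega$, so each $q$ acts injectively. If $p_1\cdots p_m=qx$, then $\omega(\bp)=q\cdot\omega(x,p_{m+1},\ldots)$. Hence $q\cdot\Omega=\{\omega:q\in\omega\}$.

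Thus $V_q\delta_\omega=\delta_{q\cdot\omega}$ defines a representation $V$ of the trivial product system on $\ell^2(\Omega)$. It is Nica-covariant, because $\omega$ contains both $p$ and $q$ exactly when it meets $pP\cap qP$. The projections $Q_F$ and $Z_F$ are diagonal, and $Q_F\delta_\omega=\delta_\omega$ if and only if $\omega\subset F$. Now $\omega(\bp)\subset F$ means that all $p_n\in F$. So the preceding description of the action yields
\begin{equation}\label{tail}
Z_F\delta_{\omega(\bp)}\ne0\iff F\text{ contains a tail of }\bp.
\end{equation}

\begin{prop}
If $P$ has an infinite strictly decreasing sequence of faces, then $V$ has no decomposition as in Theorem \ref{main}.
\end{prop}

\begin{proof}
Let $F_1\supsetneq F_2\supsetneq\cdots$ be faces and choose $p_n\in F_n\setminus F_{n+1}$. If a face $F$ contains $p_n$ for all $n\ge m$, then $F\cap F_{m+1}$ is a strictly smaller face containing a tail of $\bp$. By \eqref{tail}, $C_F\delta_{\omega(\bp)}=0$ for every $F$. Now apply \eqref{char}.
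\end{proof}

A related failure of the Wold decomposition, for infinitely many doubly commuting semigroups, appears in \cite{NSV}.

\section{Fully coisometric inducing representations}

\begin{deft}
A left cancellative monoid has \emph{property} (W) if it has finitely many faces and every sequence in it has a tail $\bp$ such that $\omega(\bp)$ is a face.
\end{deft}

Assume (W), and let $\bp$ be a sequence in a face $F$. Then
\begin{equation}\label{cofinal}
\omega(\bp)=F\quad\text{if no proper face of }F\text{ contains a tail of }\bp.
\end{equation}
Indeed, some $\omega(p_m,p_{m+1},\ldots)$ is a face. It lies in $F$ and contains a tail of $\bp$, so it equals $F$. In particular $F$ is directed under $\le$, and so $\omega(\bp)=(p_1\cdots p_{m-1})\cdot F=F$.

Each face contains such a sequence, since it has finitely many faces. So under (W) all faces are directed, and every fully coisometric representation of $\be_F$ is Nica-covariant and cuspidal.

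\begin{tw}\label{wold}
For a left cancellative monoid $P$ with finitely many faces the following are equivalent:
\begin{enumerate}
\item $P$ has property \textup{(W)};
\item for every Nica-covariant representation of every product system over $P$, all the representations $S_F$ in Theorem \ref{main} are fully coisometric;
\item the same holds for the single representation $V$.
\end{enumerate}
\end{tw}

\begin{proof}
(i)$\Rightarrow$(ii). Consider a cuspidal representation of $\be_F$ and suppose that $D=I-R_q\neq0$ for some $q\in F$. For $p\in F$ and a face $G\subsetneq F$ we have
\[R_p=L_p(R(F\setminus G))=\bigvee_{x\in F\setminus G}R_{px}.\]
So if $DR_p\ne0$, then $DR_{px}\ne0$ for some $x\in F\setminus G$. Start from $p=e$ and run cyclically through the proper faces of $F$. We obtain a sequence $\bp$ in $F$, with no tail in a proper face, such that $DR_{p_1\cdots p_n}\ne0$ for all $n$. (If $F$ has no proper face, take all $p_n=e$.) By \eqref{cofinal}, $q\le p_1\cdots p_n$ for some $n$. Then $R_{p_1\cdots p_n}\le R_q$, a contradiction.

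(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Given a sequence, let $F$ be the smallest face containing one of its tails, and let $\bp$ be such a tail. Then $\omega(\bp)\subset F$, and by \eqref{tail} the vector $\delta_{\omega(\bp)}$ lies in the range of $C_FQ_F$. By (iii) it is fixed by $R_f$ for all $f\in F$. Hence $\omega(\bp)=F$.
\end{proof}

To verify (W) we need a lemma on rearranging words. For torsion-free groups its key point, the equality $\Delta_0=\Delta$ below, is due to C.\,Bodart and K.\,Tashiro (\cite{BoT}, Lemmas 2.9 and 2.10). We include a proof which allows torsion. Write $\bar u$ for the value of a word $u$, and $\Sigma^*$ for the submonoid generated by $\Sigma$. Factors of words consist of consecutive letters.

\begin{lem}\label{words}
Let $\Gamma$ be a group whose commutator subgroup is central and has torsion-free rank at most one. Let $w$ be an infinite word over a finite set $\Sigma\subset\Gamma$ in which each letter occurs infinitely often. Then for each $q\in\Sigma^*$ some prefix of $w$ has value in $q\Sigma^*$.
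\end{lem}

\begin{proof}
Let $\Delta$ be the group generated by the commutators $[s,t]$, $s,t\in\Sigma$. For computations inside $\Delta$ we use additive notation. Any rearrangement $u'$ of a finite word $u$ has $\bar u'=c\bar u$ for some $c\in\Delta$, and we then call $c$ \emph{available} in $u$. An element is available in a tail of $w$ if it is available in a factor of that tail. If $c$ and $c'$ are available in disjoint factors of a word, then $c+c'$ is available in that word. So the elements available in every tail form a submonoid $\Delta_0$. We show that $\Delta_0=\Delta$.

If $\Delta$ is finite, put $b=0$. Otherwise fix a nonzero homomorphism $\chi:\Delta\to\bz$. Its kernel is finite, and $B(s,t)=\chi([s,t])$ is not identically zero. In this case we make two observations.

First, there is $b\in\Delta_0$ with $\chi(b)\ne0$. In a given tail take a shortest factor $sut$ with $s,t\in\Sigma$ and $B(s,t)\neq0$. Then $B(s,r)=0$ for all letters $r$ of $u$. So the rearrangement $uts$ gives an available $c$ with $\chi(c)=\pm B(s,t)$. There are finitely many such $c$, so one of them is available in every tail. Changing the sign of $\chi$ if necessary, assume $\chi(b)<0$.

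Secondly, every tail has an available $c$ with $\chi(c)>0$. Take a factor $su_1tu_2su_3t$ with $B(s,t)\ne0$. Let $c_{ij}$, $i,j\in\{1,-1\}$, correspond to the rearrangement
\[s^{1+i}u_1t^{1+j}u_2s^{1-i}u_3t^{1-j}.\]
Counting ordered pairs of letters gives $\chi(c_{ij})=\alpha i+\beta j\pm ijB(s,t)$ for some constants $\alpha,\beta$. These four numbers have sum zero and are not all zero, so one is positive.

In both cases $\Delta/\bz b$ is finite. The residues having an available representative in every tail form a submonoid, hence a subgroup $K$. By finiteness there is a tail in which all available elements have residues in $K$. A factor of that tail containing distinct letters $s,t$ has rearrangements $stv$ and $tsv$. So $[s,t]$ is a difference of two available elements, and $K=\Delta/\bz b$. If $\Delta$ is finite, this says that $\Delta_0=\Delta$.

Let $\Delta$ be infinite, and fix $c\in\Delta$ and a tail. In successive disjoint factors of the tail we find available elements $c_0,c_1,c_2,\ldots$ such that $c_0\equiv c$ modulo $b$, while $c_1,c_2,\ldots$ all have the same residue and satisfy $\chi(c_i)>0$. If $N$ is a large multiple of $|\Delta/\bz b|$, then $c-(c_0+\cdots+c_N)=lb$ with $l\chi(b)<0$. So $l>0$, and $lb\in\Delta_0$ is available further along the tail. Thus $c$ is available in the tail, and again $\Delta_0=\Delta$.

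Finally let $q\in\Sigma^*$. A long enough prefix $u$ of $w$ has a rearrangement beginning with a spelling of $q$. So $\bar u=cqr$ with $c\in\Delta$ and $r\in\Sigma^*$. There is a longer prefix $uv$ with $c$ available in $v$. Then $c\bar v\in\Sigma^*$, and $\bar u\bar v=qr(c\bar v)\in q\Sigma^*$.
\end{proof}

\begin{tw}\label{heis}
Let $\Gamma$ be as in Lemma \ref{words}, for instance an abelian group or a Heisenberg group $H_{2n+1}(\bz)$. Every finitely generated submonoid $P$ of $\Gamma$ has property \textup{(W)}. Consequently every Nica-covariant representation of a product system over $P$ is, in a unique way, a direct sum over the faces $F$ of representations induced from fully coisometric representations of $\be_F$.
\end{tw}

\begin{proof}
Fix a finite generating set of $P$ and a sequence $\bp$. Say that a generator $s$ \emph{occurs from $m$ on} if $p_m\cdots p_n\in PsP$ for some $n\ge m$. Let $\Sigma$ be the set of generators for which this holds for every $m$. After discarding finitely many terms, no other generator occurs at all. Then $xy\in\omega(\bp)$ implies $x,y\in\Sigma^*$.

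If $\Sigma$ is nonempty, we can group the terms of $\bp$ into consecutive blocks and spell the product of each block so that every letter of $\Sigma$ appears infinitely often. Lemma \ref{words} gives $\Sigma^*\subset\omega(\bp)$, and this inclusion is trivial if $\Sigma$ is empty. So $\omega(\bp)=\Sigma^*$, and this set is a face. The last statement follows from Theorems \ref{main} and \ref{wold}.
\end{proof}

The restriction on the rank cannot be dropped.

\begin{prop}\label{rigid}
The monoid generated by the free generators $x,y,z$ of the free two-step nilpotent group of rank three does not have property \textup{(W)}.
\end{prop}

\begin{proof}
For a word $w$ in $x,y,z$ and distinct letters $a,b$, let $n_{ab}(w)$ count the pairs consisting of an $a$ and a later $b$. The sum $n_{ab}+n_{ba}$ does not change under rearrangement. Two words with the same value are rearrangements of each other with the same numbers $n_{ab}$, as one sees by mapping onto $H_3(\bz)$. Say that a rearrangement $w'$ of $w$ \emph{dominates} $w$ if each of $n_{xy},n_{yz},n_{zx}$ is at least as large for $w'$ as for $w$. Call $w$ \emph{extremal} if it is dominated only by itself. An extremal word is the only spelling of its value, and so is each of its factors.

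Let $(a,b,c)$ be a cyclic permutation of $(x,y,z)$, and let $v$ be a word ending in $a$ such that $vb^M$ is extremal for all $M\ge1$. Let $k$ be the number of letters $c$ in $v$, put $d=n_{ba}(v)$, and take any
\[M>(k+1)d+n_{cb}(v).\]
We claim that $w=vb^Mc^N$ is extremal for all $N\geq 1$.

Let $w'$ dominate $w$. As $n_{ba}(w')\le n_{ba}(w)=d$, at least $M-d$ letters $b$ follow the last $a$ in $w'$. If $k+1$ letters $c$ preceded that $a$, we would have
\[n_{cb}(w')\ge(k+1)(M-d)>kM+n_{cb}(v)=n_{cb}(w),\]
contrary to domination. So the last $N$ letters $c$ of $w'$ follow every $a$. Delete them to obtain a rearrangement $w''$ of $vb^M$. The deletion changes neither $n_{ab}$ nor $n_{ca}$, and
\[n_{cb}(w'')\le n_{cb}(w')\le n_{cb}(w)=n_{cb}(vb^M).\]
Thus $w''$ dominates $vb^M$, and so $w''=vb^M$. Equality now holds throughout the last display, so no deleted letter precedes a $b$. Hence $w'=w$, as claimed.

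The words $xy^M$ are extremal. Applying the claim repeatedly, we obtain an infinite word $xy^{M_1}z^{M_2}x^{M_3}\cdots$ in which every factor is the only spelling of its value. Let $\bp$ be any tail of its sequence of letters. If $\omega(\bp)$ were a face, it would contain both $x$ and $y$. Then some prefix of $\bp$ would have two spellings, which is impossible.
\end{proof}

The construction has a geometric consequence. For the generating set $\{x,y,z\}^{\pm1}$, the geodesics from $e$ to an element of this monoid are its spellings in $x,y,z$. If two geodesic rays from $e$ define the same Busemann point, each vertex of one lies on a geodesic from $e$ to a vertex of the other. So the continuum of admissible sequences $(M_n)$ gives a continuum of Busemann points. This disproves part (b) of the conjecture in the introduction of \cite{BoT}, which predicts countably many Busemann points for every finitely generated two-step nilpotent group.

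\section{Examples}

\subsection*{Case $P=\Nk$}
For $\alpha\subset\{1,\ldots,k\}$ let $F$ be the face generated by the $e_i$ with $i\notin\alpha$. Every face is of this form. By \eqref{fock}, $\Hil_F=\bigoplus_{n\in\bn_0^\alpha}E_n\ot\Kil$, and the coordinates in $\alpha$ act by creation operators. For $i\notin\alpha$ we have $L_{n+e_i}(Q_F)=L_n(Q_F)$ on $\Hil_F$, so $R_{e_i}=I$ there. This is Theorem 2.4 of \cite{SkZ}.

Twisted relations, of the kind studied in \cite{SoS}, can be treated by enlarging the coefficients. If the twist is given by commuting unitaries $U_{ij}$ which commute with the representation, let $\mathsf B$ be the $C^*$-algebra they generate. One then replaces $\alg$, $E_i$ and the flips $t_{ij}$ by $\alg\ot\mathsf B$, $E_i\ot\mathsf B$ and $t_{ij}\ot U_{ij}$.

\subsection*{Case of affine semigroups}
The faces of a finitely generated monoid $P\subset\bz^d$ are its intersections with the faces of the polyhedral cone it spans. Theorem \ref{heis} gives one summand for each of them, for instance $2n+2$ summands for the cone over an $n$-gon. For the trivial product system, the fully coisometric representations of $F$ are the unitary representations of the group $F-F$. So the irreducible Nica-covariant representations of $P$ are classified by pairs consisting of a face $F$ and a character of $F-F$.

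\subsection*{Case of Artin monoids}
Let $P$ be an Artin monoid with $k$ generators. The two sides of each defining relation involve the same letters, so every set $\beta$ of generators generates its own face $F_\beta$. Theorem \ref{main} therefore gives $2^k$ summands, whatever the Coxeter matrix. A Nica-covariant representation $S$ of $\be_{F_\beta}$ is cuspidal if and only if, for each $s\in\beta$, the range of $\wt S_s$ lies in no proper closed invariant subspace.

If two generators $s,t$ do not commute, no defining relation applies to any factor of $s^2t^2s^2t^2\cdots$, and (W) fails as in Proposition \ref{rigid}. So for every noncommutative Artin monoid one needs cuspidal representations which are not fully coisometric.

\subsection*{Case of odometer semigroups}
The monoid $P=\la v,w\mid vw=w^nv\ra^+$ has the four faces $\{e\}$, $\{v\}^*$, $\{w\}^*$ and $P$. The complement of $\{v\}^*$ is $wP$, and that of $\{w\}^*$ is the disjoint union of the sets $w^jvP$, $0\le j<n$. So there is a Fock summand, two summands induced from fully coisometric representations of $E_v$ and of $E_w$, and a summand on which $R_w=I=\sum_{j<n}R_{w^jv}$. This extends the Nica-covariant decomposition of \cite{Li} to arbitrary product systems.

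\section{Unitary extensions}

Following \cite{SkZ}, a \emph{unitary extension} of a representation $T$ on $\Hil$ is a fully coisometric representation $U$ on a space containing $\Hil$ such that $U(\xi)|_\Hil=T(\xi)$ for all $\xi$. Theorems 5.4 and 5.6 of \cite{SkZ} give such extensions over $\bn_0$ in two situations: when the left action is injective and by compact operators, and under a condition which always holds if $\alg=\bc$. That paper asks for higher-rank versions.

A.\,Dor-On and E.\,Katsoulis obtained a version of the first result for doubly commuting representations over $\Nk$ (\cite{DoK}). They used $C^*$-envelopes, which have since been computed in much greater generality (\cite{Seh}). We give a proof through the Wold decomposition which covers all the monoids of Theorem \ref{heis}. We then show that the case $\alg=\bc$ does not extend to rank two.

In this section $P$ is a submonoid of a group $\Gamma$ and has property (W). Every face $F$ is directed, so $\Gamma_F=FF^{-1}$ is a subgroup, and $p\Gamma_F=q\Gamma_F$ if and only if $pF\cap qF\ne\emptyset$.

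\begin{lem}\label{criterion}
A Nica-covariant representation $T$ has a unitary extension if and only if each $S_F$ is isomorphic to a summand of $U|_{\be_F}$ for some fully coisometric representation $U$ of $\be$.
\end{lem}

\begin{proof}
Let $U$ be a unitary extension and let $D$ project onto the space of $S_F$. As $S_F$ is fully coisometric, the endomorphisms attached to $U$ satisfy $L_f(D)=D$ for $f\in F$. So $D$ reduces $U|_{\be_F}$ by \eqref{reduce}.

Conversely, it is enough to extend each $T|_{\Hil_F}$. Let $U$ act on $\Lil$, with $S_F$ acting on $\Kil\subset\Lil$, and let $\lambda$ be the translation action of $\Gamma$ on $\ell^2(\Gamma/\Gamma_F)$. The operators $U(\xi)\ot\lambda_p$, $\xi\in E_p$, form a fully coisometric representation. In the notation of Proposition \ref{induction} put
\[i'_ph=\wt U_ph\ot\delta_{p\Gamma_F},\qquad h\in\Kil_p.\]
Then $i'_pj_{p,t}=i'_t$, and all the $j_{p,t}$ are unitary. If $t\in pF\cap qF$, then $(i'_p)^*i'_q=j_{p,t}j_{q,t}^*=u_{p,q}$. If there is no such $t$, both $(i'_p)^*i'_q$ and $u_{p,q}$ vanish. So $i_ph\mapsto i'_ph$ defines an isometry which intertwines $T(\xi)|_{\Hil_F}$ with the corresponding operator of the new representation, for every $\xi$.
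\end{proof}

We use two known facts.
\begin{itemize}
\item[(a)] If the left action on a correspondence $E$ is injective and by compact operators, every representation of $\alg$ is contained in the representation on $E\ot_\pi\Kil$ for some $(\pi,\Kil)$ (\cite{SkZ}, Lemma 5.3).
\item[(b)] Every representation of a $C^*$-subalgebra is a summand of the restriction of a representation of the whole algebra (\cite{Bla}, II.6.4.11).
\end{itemize}

\begin{tw}\label{extension}
Suppose that $\Gamma$ is amenable and that $\alg$ acts on the left of each $E_p$ injectively and by compact operators. Then every Nica-covariant representation of $\be$ has a unitary extension.
\end{tw}

\begin{proof}
We first construct a fully coisometric representation $U$ which is faithful on $\alg$. As in \cite{SoS}, we use a direct limit. Take a sequence $(s_n)$ in $P$ with no tail in a proper face, and a faithful representation of $\alg$ on $\Lil_0$. By (a) there are representations on spaces $\Lil_n$ with $\Lil_{n-1}\subset E_{s_n}\ot\Lil_n$. The inclusions $E_p\ot\Lil_{n-1}\subset E_{ps_n}\ot\Lil_n$ define isometries
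\[\bigoplus_{p\in P}E_p\ot\Lil_{n-1}\longrightarrow\bigoplus_{p\in P}E_p\ot\Lil_n\]
intertwining the creation operators. The direct limit thus carries a representation $U$, faithful on $\alg$. Given $p,q,m$, we have $q\le ps_{m+1}\cdots s_n$ for some $n$ by \eqref{cofinal}. So $E_p\ot\Lil_m$ lies in the range of $R_q$, and $U$ is fully coisometric.

Let $\lambda$ now be the left regular representation of $\Gamma$. For a representation $Y$ write $Y^\lambda(\xi)=Y(\xi)\ot\lambda_p$, $\xi\in E_p$. Let $\Oo$ be the $C^*$-algebra generated by $U^\lambda$. An approximate unit of $\alg$ gives one for $\Oo$. If $\phi_p$ denotes the left action on $E_p$, then
\[U^\lambda(a)=\wt{U}^\lambda_p(\phi_p(a)\ot I)(\wt{U}^\lambda_p)^*\]
is a norm limit of sums of operators $U^\lambda(\xi)U^\lambda(\eta)^*$ with $\xi,\eta\in E_p$. Hence $\pi\circ U^\lambda$ is a fully coisometric representation for every nondegenerate representation $\pi$ of $\Oo$.

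Fix a face $F$ and put $S=S_F$. Let $\Oo_F\subset\Oo$ be generated by $U^\lambda(\be_F)$. By (b) and Lemma \ref{criterion} it suffices to show that $U^\lambda(\xi)\mapsto S(\xi)$ extends to a representation of $\Oo_F$. That is, we need
\begin{equation}\label{norm}
\|x(S)\|\le\|x(U^\lambda)\|
\end{equation}
for every formal $*$-polynomial $x$ in elements of $\be_F$. What follows is the usual gauge-invariant uniqueness argument.

Give $\xi\in E_f$ degree $f$ and $\xi^*$ degree $f^{-1}$. Let $x$ be a monomial of degree $g\in\Gamma$. For all $r$ in some nonempty right ideal of $F$ we have $gr\in F$, and there is an adjointable $k:E_r\to E_{gr}$ such that
\[x(Y)\wt Y_r=\wt Y_{gr}(k\ot I)\]
for every representation $Y$ of $\be_F$. For $x=\xi$ or $x=\xi^*$ one takes multiplication by $\xi$ or its adjoint, and the property passes to products because $F$ is directed. So for a polynomial $x$ of degree $e$ there are $r\in F$ and an adjointable $k$ on $E_r$ with $x(Y)=\wt Y_r(k\ot I)\wt Y_r^*$ for all fully coisometric $Y$. In that case $\|x(S)\|\le\|k\|=\|x(U)\|$.

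Let $\mathcal B$ be the $C^*$-algebra generated by $(U|_{\be_F}\oplus S)^\lambda$. Compression to the diagonal in $\ell^2(\Gamma)$ is a faithful conditional expectation of $\mathcal B$ onto the closure of its part of degree $e$. The restriction map $\mathcal B\to\Oo_F$ commutes with this compression and is isometric on its range, so it is injective. Hence $\|x(S^\lambda)\|\le\|x(U^\lambda)\|$ for every $x$. Finally, amenability provides almost invariant unit vectors $\zeta_i\in\ell^2(\Gamma)$, and
\[\la h\ot\zeta_i,x(S^\lambda)(h'\ot\zeta_i)\ra\to\la h,x(S)h'\ra.\]
So $\|x(S)\|\le\|x(S^\lambda)\|$, and \eqref{norm} follows.
\end{proof}

Compactness of the left actions cannot be omitted, even when $\alg=\bc$.

\begin{exam}
Let $\tau$ be the bilateral shift on $X=\ell^2(\bz)$. Define a product system of Hilbert spaces over $\bn_0^2$ by $E_{(m,n)}=X^{\ot m}$ and
\[\xi\eta=\xi\ot(\tau^n)^{\ot m'}\eta,\qquad\xi\in E_{(m,n)},\ \eta\in E_{(m',n')}.\]
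On the full Fock space over $X$ let $\Theta=\bigoplus_{m\geq0}\tau^{\ot m}$, and put $T(\xi)h=\xi\ot\Theta^nh$ for $\xi\in E_{(m,n)}$. Then $R_{(m,n)}$ projects onto the tensors of degree at least $m$, so $T$ is doubly commuting.

Suppose that $U$ is a unitary extension, and let $\Theta'$ be the unitary representing $1\in E_{(0,1)}$. Then
\[\Theta'\wt U_{(1,0)}=\wt U_{(1,0)}(\tau\ot\Theta'),\]
so $\Theta'$ is unitarily equivalent to $\tau\ot\Theta'$. The latter has no nonzero fixed vector, since all components of such a vector, indexed by $\bz$, would have the same norm. But $\Theta'$ extends $\Theta$ and so fixes the vacuum. Hence $T$ has no unitary extension.
\end{exam}

\begin{thebibliography}{MuR}

\bibitem[ALN]{ALN} Z.\,Afsar, N.S.\,Larsen and S.\,Neshveyev, KMS states on Nica-Toeplitz $C^*$-algebras, \emph{Comm. Math. Phys.} \textbf{378} (2020), 1875--1929.

\bibitem[Bla]{Bla} B.\,Blackadar, ``Operator Algebras'', Encyclopaedia of Mathematical Sciences 122, Springer, Berlin, 2006.

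\bibitem[BoT]{BoT} C.\,Bodart and K.\,Tashiro, Horofunctions on the Heisenberg and Cartan groups, arXiv:2407.11943.

\bibitem[DoK]{DoK} A.\,Dor-On and E.\,Katsoulis, Tensor algebras of product systems and their $C^*$-envelopes, \emph{J. Funct. Anal.} \textbf{278} (2020), 108416.

\bibitem[Fow]{Fow} N.\,Fowler, Discrete product systems of Hilbert bimodules, \emph{Pacific J. Math.} \textbf{204} (2002), 335--375.

\bibitem[JeP]{JeP} M.\,de Jeu and P.R.\,Pinto, The structure of doubly non-commuting isometries, \emph{Adv. Math.} \textbf{368} (2020), 107149.

\bibitem[Li]{Li} B.\,Li, Wold decomposition on odometer semigroups, arXiv:2103.02070.

\bibitem[LiY]{LiY} B.\,Li and D.\,Yang, Wold decomposition and $C^*$-envelopes of self-similar semigroup actions on graphs, arXiv:2307.10108.

\bibitem[MuR]{MuR} P.\,Muhly and J.\,Renault, $C^*$-algebras of multivariable Wiener-Hopf operators, \emph{Trans. Amer. Math. Soc.} \textbf{274} (1982), 1--44.

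\bibitem[MuS]{MuS} P.\,Muhly and B.\,Solel, Tensor algebras, induced representations, and the Wold decomposition, \emph{Canad. J. Math.} \textbf{51} (1999), 850--880.

\bibitem[NSV]{NSV} C.H.\,Namitha, S.\,Sundar and S.\,Veerabathiran, Doubly commuting semigroups of isometries, arXiv:2509.00409.

\bibitem[Nic]{Nic} A.\,Nica, $C^*$-algebras generated by isometries and Wiener-Hopf operators, \emph{J. Operator Theory} \textbf{27} (1992), 17--52.

\bibitem[Pop]{Pop} G.\,Popescu, Isometric dilations for infinite sequences of noncommuting operators, \emph{Trans. Amer. Math. Soc.} \textbf{316} (1989), 523--536.

\bibitem[Sar]{Sar} J.\,Sarkar, Wold decomposition for doubly commuting isometries, \emph{Linear Algebra Appl.} \textbf{445} (2014), 289--301.

\bibitem[Seh]{Seh} C.F.\,Sehnem, $C^*$-envelopes of tensor algebras of product systems, \emph{J. Funct. Anal.} \textbf{283} (2022), 109707.

\bibitem[SkZ]{SkZ} A.\,Skalski and J.\,Zacharias, Wold decomposition for representations of product systems of $C^*$-correspondences, \emph{Internat. J. Math.} \textbf{19} (2008), 455--479; arXiv:math/0702649.

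\bibitem[S\l o]{Slo} M.\,S\l oci\'nski, On the Wold-type decomposition of a pair of commuting isometries, \emph{Ann. Polon. Math.} \textbf{37} (1980), 255--262.

\bibitem[Sol]{Sol} B.\,Solel, Regular dilations of representations of product systems, arXiv:math/0504129.

\bibitem[SoS]{SoS} B.\,Solel and M.\,Suryawanshi, Twisted representations of product systems of $C^*$-correspondences: Wold decomposition and unitary extensions, arXiv:2601.09391.

\bibitem[Spi]{Spi} J.\,Spielberg, Groupoids and $C^*$-algebras for left cancellative small categories, \emph{Indiana Univ. Math. J.} \textbf{69} (2020), 1579--1626.

\bibitem[Suc]{Suc} I.\,Suciu, On the semi-groups of isometries, \emph{Studia Math.} \textbf{30} (1968), 101--110.

\end{thebibliography}
\end{document}
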